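\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Minimum}{\textsc{Minimum}\xspace}

\title{A Short Analysis of the Minimum Problem\\ with Parallel Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In computing with explorable uncertainty, each input value is hidden in a known
interval until it is queried. Erlebach, Hoffmann and de Lima studied how to find
the minimum value in each of $m$ possibly overlapping sets of such intervals when
$k$ queries are allowed per round. Their main theorem states that a budget-based
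algorithm uses at most
$(2+\varepsilon)\cdot\opt_k+\Oh(\frac{1}{\varepsilon}\cdot\lg m)$ rounds for all
$0<\varepsilon<1$, where $\opt_k$ rounds are optimal in hindsight.
We give a short proof of the stronger bound $2\cdot\opt_k+\lceil\ln m\rceil$ for
the same algorithm. The proof sums one inequality over the rounds, with no
parameter to tune and no classification of the rounds. The same inequality also
shows that $2+\varepsilon$ can be replaced by $1+\varepsilon$ in the original
bound, and that the algorithm is $\Oh(\lg m/\lg\lg m)$-round-competitive.
\end{abstract}

\section{Introduction}

Data is often available in approximate form for free and in exact form at a
price. The model of {\bf explorable uncertainty} captures this by giving the
algorithm an interval around each input value, together with the option to
{\bf query} the interval and learn the value. If queries are slow but several can
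run at once, the relevant cost is the waiting time. Erlebach, Hoffmann and de
Lima~\cite{EHL} therefore proposed to make queries in {\bf rounds} of at most~$k$,
and to compare the number of rounds with the number $\opt_k$ needed to certify the
answer when all values are known in advance.

Their main result concerns the \Minimum problem, which asks for the smallest
value in each of $m$ given sets of intervals. For $k=1$ this is easy, because the
leftmost unqueried interval of an unsolved set has to be queried in any case. For
larger~$k$ there may be too few such intervals to fill a round. The remaining
queries are then guesses, and overlaps between the sets make it unclear how to
spread them. The algorithm of~\cite{EHL} lets all unsolved sets earn money at the
same rate and buy queries jointly. By \cite[Theorem~4.3]{EHL}, its number $A_k$
of rounds satisfies
\begin{equation}
\label{eq:original}
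A_k\le(2+\varepsilon)\cdot\opt_k+\Oh\left(\tfrac{1}{\varepsilon}\cdot\lg m\right)
\qquad\text{for every } 0<\varepsilon<1 .
\end{equation}

\paragraph*{Our contribution.}
We prove that the same algorithm satisfies
$A_k\le 2\cdot\opt_k+\lceil\ln m\rceil$ (Theorem~\ref{thm:main}), which
implies~\eqref{eq:original}. The proof is self-contained.

The original proof fixes a threshold
$r=(2(1+\varepsilon)+\sqrt{2\varepsilon^2+4\varepsilon+4})/\varepsilon$ and
separates two kinds of good rounds from bad rounds. Within a bad round it divides
the sets that remain unsolved into rich and poor ones, bounds the number of poor
ones, and deduces that the next round compensates for the bad one. We dispense
with the threshold and with both classifications. Comparing the \emph{total}
income of the sets solved in a round with that of the other sets gives one
inequality, valid for every round but the last (Lemma~\ref{lem:waste}), and
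the theorem follows by summing it.

The inequality has two further consequences, which are not needed
for~\eqref{eq:original}. First, the factor $2+\varepsilon$ can be lowered to
$1+\varepsilon$ (Theorem~\ref{thm:sqrt}). This gives a negative answer to the
question in~\cite{EHL} of whether the analysis there is tight. Second, the ratio
$\Oh(\lg m/\lg\lg m)$, proved in~\cite{EHL} for disjoint sets, is attained for
arbitrary sets (Theorem~\ref{thm:ratio}).

\paragraph*{Literature overview.}
Query minimization for uncertain values goes back to Kahan~\cite{Kahan}; Erlebach
and Hoffmann~\cite{survey} survey the area. Gupta {\em et al.}~\cite{GSS} studied
minimum and selection problems with sequential queries, and
Mei{\ss}ner~\cite{Meissner} considered a limited number of batches of unlimited
size. The task of identifying a minimum element in each of several sets by
sequential queries has also been studied for stochastic inputs~\cite{Bampis} and
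with predictions~\cite{ELMS}.

We know of no earlier proof of~\eqref{eq:original} other than that of its
authors, and we build on their ideas. The algorithm and the description of the
optimal query set are from~\cite{EHL}. So are two observations, made in the proof
of Lemma~4.2 there: unnecessary queries are paid for only by sets that get solved,
and sets waiting for the same interval hold at most one unit of money together.
Their analysis of disjoint sets also contains a harmonic sum corresponding to
our~\eqref{eq:log}. What is new here is the inequality of Lemma~\ref{lem:waste},
which allows overlapping sets to be handled by such a direct summation.
The budget process resembles Phragm\'en's sequential voting rule (see Brill
{\em et al.}~\cite{BFJL}). In his analysis of that rule, Skowron~\cite{Skowron}
likewise bounds the unspent money of a group by the price of a candidate that the
whole group supports.

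\paragraph*{Organization of the paper.}
Section~\ref{sec:def} fixes the model and describes the optimum.
Section~\ref{sec:minimum} states the algorithm, with the main proof in
Section~\ref{sec:main} and the two refinements in Section~\ref{sec:refined}.
Section~\ref{sec:final} poses an open question.

\section{Preliminaries and Definitions}
\label{sec:def}

An instance of \Minimum consists of a finite collection $\mathcal{I}$ of
intervals, a family $\mathcal{S}$ of $m\ge1$ non-empty subsets of~$\mathcal{I}$,
and an integer $k\ge1$. Each interval $e\in\mathcal{I}$ contains a hidden
value~$v_e$, which a query reveals. As in~\cite{EHL}, each interval is either open
or {\bf trivial}, that is, a single point. The word {\bf unqueried} will refer to
open intervals only.

For $S\in\mathcal{S}$, let $\mu(S)=\min_{e\in S}v_e$. The set $S$ is {\bf solved}
once the intervals and the answers received determine $\mu(S)$ and an element
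attaining it. Until then $S$ is {\bf active}, and it {\bf survives} each round
after which it is still active. The goal is to solve all sets. Let $\OPT_1$ be a
smallest set of queries that does so, let $\opt_1=|\OPT_1|$, and let
$\opt_k=\lceil\opt_1/k\rceil$. Queries in $\OPT_1$ are {\bf useful} and all others
are {\bf wasted}. An algorithm is {\bf $\rho$-round-competitive} if it never uses
more than $\rho\cdot\opt_k$ rounds.

Order the open intervals by left endpoint, breaking ties in a fixed way;
{\bf leftmost} refers to this order. Let $N(S)$ consist of the open intervals of
$S$ whose left endpoint is smaller than $\mu(S)$. Thus $N(S)$ is a prefix of the
list of open intervals of~$S$.

\begin{proposition}
\label{prop:prefix}
A set $S$ is solved if and only if all of $N(S)$ has been queried. Hence
$\OPT_1=\bigcup_{S\in\mathcal{S}}N(S)$.
\end{proposition}

\begin{proof}
If $e\in N(S)$ is unqueried, then moving $v_e$ to a point of $e$ below $\mu(S)$
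changes the minimum of $S$ but none of the answers. If all of $N(S)$ has been
queried, then every unqueried interval of $S$ lies strictly to the right of
$\mu(S)$. So $\mu(S)$ is the smallest known value in~$S$, and the left endpoints
of the unqueried intervals certify that it is the minimum.
\end{proof}

\section{The Minimum Problem}
\label{sec:minimum}

We first recall the algorithm of~\cite{EHL}. At the start of a round, take the
leftmost unqueried interval of each active set, and call the set of these
intervals the {\bf frontier}. By Proposition~\ref{prop:prefix}, the frontier is
contained in $\OPT_1$. While the query set $Q$ of the round is being assembled,
the {\bf head} of an active set is its leftmost unqueried interval outside~$Q$, if
there is one. Algorithm~\ref{alg:budget} begins with the frontier and fills any
remaining room by letting the sets buy their heads, at a price of one unit per
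interval. It is repeated until all sets are solved.\footnote{In~\cite{EHL}, an
interval is also removed from a set $S$ once its value is known to exceed
$\mu(S)$. This never removes an unqueried interval of $N(S)$, and our proofs apply
with or without this step.}

\begin{algorithm}[ht]
\KwData{the active sets and their frontier $F$}
\KwResult{the set $Q$ of queries for the round}
$Q\leftarrow$ any $\min\{k,|F|\}$ intervals of $F$\;
$b_S\leftarrow0$ for every active set $S$\;
\While{$|Q|<k$ and some active set has a head}{
  raise all budgets $b_S$ equally (possibly by zero) until, for some interval $e$,
  the budgets of the sets with head $e$ sum to $1$\;
  these sets pay for $e$: reset their budgets to $0$ and add $e$ to $Q$\;
}
\Return{$Q$}\;
\caption{One round of the algorithm of Erlebach, Hoffmann and de Lima}
\label{alg:budget}
\end{algorithm}

At all times, \emph{the sets with a common head hold at most one unit in total}.
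Indeed, the budgets stop rising when such a total reaches~$1$, and a set that
moves to a new head does so with budget~$0$.

\subsection{The Upper Bound for Arbitrary Sets}
\label{sec:main}

Assume that some set is active initially, as otherwise $A_k=0$. Let $a_t$ be the
number of active sets and $F_t$ the frontier at the start of round~$t$. For
$t<A_k$, let $w_t$ be the number of queries wasted in round~$t$, and let
$x_t=1-a_{t+1}/a_t$ be the fraction of the active sets that it solves. Since
$1-y\le\ln(1/y)$ for $y>0$, we have
\begin{equation}
\label{eq:log}
\sum_{t<A_k}x_t\le\sum_{t<A_k}\ln\frac{a_t}{a_{t+1}}\le\ln m .
\end{equation}

\begin{lemma}
\label{lem:waste}
Every round $t<A_k$ makes exactly $k$ queries, and $w_t\le x_t\,(k+|F_{t+1}|)$.
\end{lemma}

\begin{proof}
Let $S$ be any set that survives round~$t$; there is at least one. By
Proposition~\ref{prop:prefix}, part of the prefix $N(S)$ is still unqueried after
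the round. So $S$ has a head throughout the computation of~$Q$, and this head
always lies in $N(S)$. Hence the round is filled, $S$ pays only for useful
queries, and the final head of $S$ belongs to $F_{t+1}$.

Let $M\ge0$ be the total money earned in the round. All active sets earn the same
amount, so the sets solved in the round earn $x_tM$ and the surviving sets earn
$(1-x_t)M$. The former pay in full for every wasted query, since the queries taken
from the frontier are useful. The latter spend at most $k-w_t$, and they are left
with at most one unit for each interval of $F_{t+1}$. Therefore
\[
w_t\le x_tM
\qquad\text{and}\qquad
(1-x_t)M\le k-w_t+|F_{t+1}| .
\]
Together these give $(1-x_t)\,w_t\le x_t\,(k-w_t+|F_{t+1}|)$. Now add $x_tw_t$ to
both sides.
\end{proof}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:budget} solves \Minimum in
$A_k\le2\cdot\opt_k+\lceil\ln m\rceil$ rounds.
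\end{theorem}

\begin{proof}
Let $w=\sum_{t<A_k}w_t$. The last round makes a useful query and the earlier
rounds are full, so $k(A_k-1)<\opt_1+w$. Hence
\begin{equation}
\label{eq:rounds}
A_k\le\opt_k+\lceil w/k\rceil .
\end{equation}
As $w_t\le k$ and $0\le x_t\le1$, Lemma~\ref{lem:waste} gives
\begin{equation}
\label{eq:next}
w_t\le kx_t+\min\{k,|F_{t+1}|\} .
\end{equation}
The last term is the number of frontier intervals queried in round $t+1$, and all
of these are useful. Summing over $t<A_k$ and using~\eqref{eq:log}, we get
$w\le k\ln m+\opt_1$. The theorem follows from~\eqref{eq:rounds}.
\end{proof}

Since $\lceil\ln m\rceil\le2\lg m$ for every integer $m\ge1$, this completes the
proof of~\eqref{eq:original}.

\subsection{Refined Upper Bounds}
\label{sec:refined}

In~\eqref{eq:next} we dropped the factor $x_t$ in front of $|F_{t+1}|$. Keeping it
reduces the leading constant to~$1$.

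\begin{theorem}
\label{thm:sqrt}
$A_k\le\opt_k+\bigl\lceil\sqrt{\opt_k\cdot\ln m}+\ln m\bigr\rceil$. In particular,
$A_k\le(1+\varepsilon)\cdot\opt_k+\Oh(\frac{1}{\varepsilon}\cdot\lg m)$ for every
$0<\varepsilon<1$.
\end{theorem}

\begin{proof}
Let $B=\{t<A_k : w_t>0\}$. A round in $B$ queries its whole frontier, and by
Proposition~\ref{prop:prefix} an interval stays in the frontier until it is
queried. Thus, for $s<t$ in~$B$, all of $F_{s+1}$ has been queried by the end of
round~$t$, so $F_{s+1}\cap F_{t+1}=\emptyset$. It follows that
$\sum_{t\in B}|F_{t+1}|\le\opt_1$. By Lemma~\ref{lem:waste} and $w_t\le k$,
\[
w_t\le kx_t+\min\{k,\,x_t|F_{t+1}|\}\le kx_t+\sqrt{kx_t\cdot|F_{t+1}|} .
\]
Summing over $B$ and applying the Cauchy--Schwarz inequality and~\eqref{eq:log},
we obtain $w\le k\ln m+\sqrt{k\ln m\cdot\opt_1}$. The first claim now follows
from~\eqref{eq:rounds} and $\opt_1\le k\cdot\opt_k$. For the second, use
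$\sqrt{\opt_k\cdot\ln m}\le\varepsilon\cdot\opt_k+(\ln m)/(4\varepsilon)$. The
rounding costs nothing if $m=1$, and less than $1\le\lg m$ otherwise.
\end{proof}

For a purely multiplicative bound, we replace~\eqref{eq:log} by the inequality of
arithmetic and geometric means, as is done for disjoint sets in
\cite[Lemma~4.5]{EHL}.

\begin{theorem}
\label{thm:ratio}
Algorithm~\ref{alg:budget} is $\Oh(\lg m/\lg\lg m)$-round-competitive.
\end{theorem}

\begin{proof}
Let $R=A_k-1$ and $\rho=R/(2\cdot\opt_k)$, so that
$A_k\le(2\rho+1)\cdot\opt_k$. We may assume $\rho\ge1$.
Inequality~\eqref{eq:next} can be written as
$k\,a_{t+1}/a_t\le(k-w_t)+\min\{k,|F_{t+1}|\}$, and each of the two terms on the
right sums to at most $\opt_1$ over $t\le R$. The $R$ ratios $a_{t+1}/a_t$ thus
have sum at most $2\cdot\opt_k$, while their product is at least $1/m$. Comparing
their means gives $m^{-1/R}\le1/\rho$. Hence $\rho^\rho\le\rho^R\le m$, and so
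$\rho=\Oh(\lg m/\lg\lg m)$.
\end{proof}

As a function of $m$, this ratio is optimal up to a constant factor. By
\cite[Theorem~4.11]{EHL}, for every deterministic algorithm and arbitrarily
large~$m$, there is an instance with $m$ sets and $\opt_k=1$ on which the
algorithm takes $\Omega(\lg m/\lg\lg m)$ rounds.

\section{Final Remarks}
\label{sec:final}

The intervals enter our analysis only through Proposition~\ref{prop:prefix}. The
bounds therefore hold for any family of overlapping lists in which a list is
recognized as solved exactly when a fixed, initially unknown prefix of it has been
queried.

For disjoint sets, $\opt_k+\Oh(\lg m)$ rounds suffice \cite[Theorem~4.4]{EHL}. We
leave open whether a deterministic algorithm can achieve this for overlapping
sets, that is, whether the square-root term of Theorem~\ref{thm:sqrt} can be
avoided.

\begin{thebibliography}{9}

\bibitem{Bampis}
E.~Bampis, C.~D\"urr, T.~Erlebach, M.\,S. de~Lima, N.~Megow, and J.~Schl\"oter.
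\newblock Orienting (hyper)graphs under explorable stochastic uncertainty.
\newblock arXiv:2107.00572, 2021.

\bibitem{BFJL}
M.~Brill, R.~Freeman, S.~Janson, and M.~Lackner.
\newblock Phragm\'en's voting methods and justified representation.
\newblock arXiv:2102.12305, 2021.

\bibitem{survey}
T.~Erlebach and M.~Hoffmann.
\newblock Query-competitive algorithms for computing with uncertainty.
\newblock {\em Bulletin of the EATCS}, 116, 2015.

\bibitem{EHL}
T.~Erlebach, M.~Hoffmann, and M.\,S. de~Lima.
\newblock Round-competitive algorithms for uncertainty problems with parallel
queries.
\newblock arXiv:2101.05032, 2021.
\newblock Also in {\em STACS 2021}, LIPIcs 187, 27:1--27:18, and
{\em Algorithmica}, 85:406--443, 2023. Our references are to the arXiv version.

\bibitem{ELMS}
T.~Erlebach, M.\,S. de~Lima, N.~Megow, and J.~Schl\"oter.
\newblock Sorting and hypergraph orientation under uncertainty with predictions.
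\newblock arXiv:2305.09245, 2023.

\bibitem{GSS}
M.~Gupta, Y.~Sabharwal, and S.~Sen.
\newblock The update complexity of selection and related problems.
\newblock {\em Theory of Computing Systems}, 59(1):112--132, 2016.

\bibitem{Kahan}
S.~Kahan.
\newblock A model for data in motion.
\newblock In {\em Proceedings of the 23rd ACM Symposium on Theory of Computing
(STOC)}, 1991.

\bibitem{Meissner}
J.~Mei{\ss}ner.
\newblock {\em Uncertainty Exploration: Algorithms, Competitive Analysis, and
Computational Experiments}.
\newblock PhD thesis, Technische Universit\"at Berlin, 2018.

\bibitem{Skowron}
P.~Skowron.
\newblock Proportionality degree of multiwinner rules.
\newblock arXiv:1810.08799, 2018.

\end{thebibliography}

\end{document}
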